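\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\iSA}{\mathsf{iSA}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\LW}{\mathsf{LW}}
\newcommand{\Match}{\textsc{Match}}
\newcommand{\MAW}{\textsc{MAW-SequenceComparison}}
\def\dd{\mathinner{.\,.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Sequence comparison using absent words: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sequences can be compared through the shortest patterns that they avoid, their
\emph{minimal absent words}. Charalampopoulos, Crochemore, Fici, Merca\c{s} and Pissis
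showed that, over a fixed alphabet, the length-weighted distance between the two complete
sets of minimal absent words is computable in linear time and space. We give a shorter proof.
It expresses the distance as an explicit sum over letters and suffixes, whose terms come from
forward and backward scans of the longest common prefix array. The only result we import is
the linear-time construction of that array and of the suffix array.

\medskip\noindent
\emph{Keywords:} sequence comparison, absent words, suffix array, matching statistics,
circular words
\end{abstract}

\section{Introduction}

Aligning long sequences is costly, so they are often compared through summaries of their
content. One such summary lists the \emph{minimal absent words} of a sequence: the words that
do not occur in it although their proper factors do. Chairungsee and
Crochemore~\cite{CC12} proposed to charge $1/|w|^2$ for each word $w$, up to some length
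threshold, that is a minimal absent word of exactly one of two sequences. Without the
threshold, the words involved can have quadratic total length. Charalampopoulos, Crochemore,
Fici, Merca\c{s} and Pissis~\cite[Theorem~4]{CCFMP18}, in the journal version
of~\cite{CFMP16}, proved that the total charge can nevertheless be computed in linear time
and space over a fixed alphabet.

Their proof starts by calling an algorithm that lists minimal absent words, based either on
the suffix automaton~\cite{CMR98} or on the suffix array~\cite{BHMP14}. It then sorts the two
lists by suffix rank and merges them, using a range minimum data structure to compare two
words in constant time.

Other solutions process the two sequences together. Belazzougui and Cunial~\cite{BC17} count
common minimal absent words at the maximal repeats of a generalised suffix tree, which they
enumerate through the Burrows--Wheeler transform, and they note that length weights can be
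included. For integer alphabets, Charalampopoulos, Crochemore and Pissis~\cite{CCP18} count
the symmetric difference in linear time, and Okabe et al.~\cite{OMNIB23} list it in time
linear in the input and output, using a suffix automaton with extra links. A recent survey of
algorithms for minimal absent words appears in~\cite{Inn26}.

\medskip\noindent
\textbf{Our contributions.} We reprove the theorem of~\cite{CCFMP18} from two short lemmas
(Section~\ref{sec:seq}).
\begin{enumerate}
\item[a)] We give each minimal absent word an \emph{address}, made of a letter and the rank of
a suffix. The address is the same whichever sequence the word comes from. Each sequence has at
most one minimal absent word per address, and two inequalities decide whether it has one
(Lemma~\ref{lem:address}). Comparing the two sets thus amounts to comparing two numbers at
each address.
\item[b)] The quantities in these inequalities are computed by a four-line routine
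(Lemma~\ref{lem:match}).
\end{enumerate}
No earlier result on absent words is used, not even the bound on their number. There are no
lists of words to sort or merge, and no tree, automaton, stack or range minimum structure.
The extension to circular sequences carries over (Section~\ref{sec:circ}).

The closest earlier argument is that of Barton, H\'eliou, Mouchard and Pissis~\cite{BHMP14}
for a single sequence. They too view a minimal absent word as a letter followed by a factor,
and they too make two passes over the suffix array. Their passes use stacks to maintain sets
of preceding letters for nested intervals of suffixes. We fix the letter first, after which
one integer per suffix is enough. These integers are matching statistics~\cite{CL94}, and
obtaining matching statistics by scanning the longest common prefix array is a known technique
(see, e.g., \cite{GRSV18}). So is naming a factor by the first suffix that begins with it.
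What we add is the criterion of Lemma~\ref{lem:address} and the resulting
formula~\eqref{eq:lw}.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be an ordered alphabet of size $\sigma=\cO(1)$. Positions in a word are numbered
from~$0$. The empty word $\varepsilon$ occurs in every word. A word $w\in\Sigma^*$ is a
\emph{minimal absent word} of $z$ if $w$ does not occur in $z$ and every proper factor of $w$
does. It suffices to test the two factors obtained by deleting the first or the last letter
of $w$. We write $\M_z$ for the set of these words; it includes the letters of $\Sigma$
missing from $z$.

For any word $t$, let
\[
  \mu_z(t)=\text{the length of the longest prefix of $t$ that occurs in $z$}.
\]
A prefix of $t$ occurs in $z$ if and only if its length is at most $\mu_z(t)$.

\subsection{The distance}

For $x,y\in\Sigma^*$, put
\[
  \LW(x,y)=\sum_{w\in\M_x\triangle\M_y}\frac1{|w|^2},
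\]
where $\triangle$ denotes symmetric difference.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\MAW\\
\textbf{Input:} words $x,y\in\Sigma^*$ with $|x|=m$ and $|y|=n$\\
\textbf{Output:} $\LW(x,y)$
\end{minipage}}
\end{center}

As in~\cite{CCFMP18}, adding a term $1/k^2$ to a sum counts as one operation. All other
computation is on integers of $\cO(\log(m+n))$ bits. If exact integer output is preferred,
one can increment a counter for length $k$ in place of each such addition.

\subsection{Suffix array}

Let $s=x\,\#\,y\,\$$, where $\#$ and $\$$ are two new letters, and let $N=|s|=m+n+2$. For
$z\in\{x,y\}$, let $e_z$ be the position of the marker that follows $z$ in $s$; thus $e_x=m$
and $e_y=N-1$.

Let $t_0<t_1<\dots<t_{N-1}$ be the non-empty suffixes of $s$ in lexicographic order. We call
$r$ the \emph{rank} of $t_r$. The \emph{suffix array} $\SA$ maps each rank $r$ to the starting
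position of $t_r$, and $\iSA$ is its inverse. For $r\ge1$, let $\LCP[r]$ be the length of the
longest common prefix of $t_{r-1}$ and $t_r$. We set $\LCP[0]=-1$.

\begin{fact}[\cite{KSB06,KLAAP01}]\label{fact:sa}
The arrays $\SA$, $\iSA$ and $\LCP$ of a word of length $N$ over a fixed alphabet can be
computed in time and space $\cO(N)$.
\end{fact}

By the definition of lexicographic order, the suffixes that begin with a given word have
consecutive ranks. We call this the \emph{interval property}.

\section{Sequence comparison by scanning}\label{sec:seq}

Every $w\in\M_x\cup\M_y$ has the form $av$, where $a\in\Sigma$ and $v$ is a possibly empty
factor of $s$. The \emph{address} of such a word is the pair $(a,r)$, where $r$ is the least
rank such that $v$ is a prefix of $t_r$. A word with address $(a,r)$ is a prefix of $at_r$,
so it is determined by its address and its length.

For $z\in\{x,y\}$, $a\in\Sigma$ and $0\le r<N$, define
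\begin{equation}\label{eq:k}
  k_z(a,r)=
  \begin{cases}
    \mu_z(at_r)+1 & \text{if } \LCP[r]<\mu_z(at_r)\le\mu_z(t_r),\\
    \infty        & \text{otherwise.}
  \end{cases}
\end{equation}

\begin{lemma}\label{lem:address}
Let $k\ge1$ be an integer. The set $\M_z$ contains a word with address $(a,r)$ and length $k$
if and only if $k=k_z(a,r)$.
\end{lemma}

\begin{proof}
Both statements imply $k\le|at_r|$, so assume this, and let $w=av$ be the prefix of $at_r$ of
length $k$. It is the only candidate. Since $|v|=k-1$, we have:
\begin{enumerate}
\item[(i)] $w$ is absent from $z$ and its longest proper prefix occurs in $z$ if and only if
$k-1=\mu_z(at_r)$;
\item[(ii)] $v$ occurs in $z$ (and so contains no marker) if and only if $k-1\le\mu_z(t_r)$;
\item[(iii)] no suffix of rank less than $r$ begins with $v$ if and only if $k-1>\LCP[r]$, by
the interval property.
\end{enumerate}
The three left-hand sides together say that $w\in\M_z$ and that $w$ has address $(a,r)$. The
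three right-hand sides together say that $k=k_z(a,r)$.
\end{proof}

So at each address, each of $\M_x$ and $\M_y$ has at most one word, and two such words are
equal exactly when their lengths are. With the convention $1/\infty^2=0$, this gives
\begin{equation}\label{eq:lw}
  \LW(x,y)=\sum_{\substack{a\in\Sigma,\ 0\le r<N\\ k_x(a,r)\ne k_y(a,r)}}
  \left(\frac1{k_x(a,r)^2}+\frac1{k_y(a,r)^2}\right).
\end{equation}

It remains to compute the values $\mu_z(ct_r)$ that appear in~\eqref{eq:k}, where $c$ is a
letter or the empty word. We start from the ranks at which $ct_r$ begins with a suffix of
$z$, and pass the information on to neighbouring ranks.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
$\Match(z,c)$\\[3pt]
\begin{tabular}{@{}rl@{}}
1 & $d[0\dd N-1]\gets 0$\\
2 & \textbf{for} each $i$ with $e_z-|z|\le i<e_z$ such that $c$ occurs at position $i$ of $s$
    \textbf{do}\\
  & \qquad $d\bigl[\iSA[i+|c|]\bigr]\gets e_z-i$\\
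3 & \textbf{for} $r\gets1$ \textbf{to} $N-1$ \textbf{do}\\
  & \qquad $d[r]\gets\max\bigl(d[r],\ \min(d[r-1],\ |c|+\LCP[r])\bigr)$\\
4 & \textbf{for} $r\gets N-2$ \textbf{downto} $0$ \textbf{do}\\
  & \qquad $d[r]\gets\max\bigl(d[r],\ \min(d[r+1],\ |c|+\LCP[r+1])\bigr)$
\end{tabular}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:match}
Let $z\in\{x,y\}$ and $c\in\Sigma\cup\{\varepsilon\}$. Routine $\Match(z,c)$ takes time and
space $\cO(N)$, and it ends with $d[r]=\mu_z(ct_r)$ for every $r$.
\end{lemma}

\begin{proof}
The complexity is clear. The inequality $d[r]\le\mu_z(ct_r)$ holds at all times. Indeed, when
line~2 sets $d[r]$, the word $ct_r=s[i\dd N-1]$ begins with the last $e_z-i$ letters of $z$.
Lines~3 and~4 preserve the inequality because $ct_{p-1}$ and $ct_p$ agree on their first
$|c|+\LCP[p]$ letters, for every $p\ge1$.

For the reverse inequality, fix $r$ with $\ell=\mu_z(ct_r)\ge1$. The prefix of $ct_r$ of
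length $\ell$ occurs inside $z$, say at position $i$ of $s$, and it begins with $c$. So line~2
sets $d[j]=e_z-i\ge\ell$ for $j=\iSA[i+|c|]$. The suffixes $t_j$ and $t_r$ share their first
$\ell-|c|$ letters. By the interval property, $|c|+\LCP[p]\ge\ell$ whenever
$\min(j,r)<p\le\max(j,r)$. Hence a value of at least $\ell$ is carried from $d[j]$ to $d[r]$,
by line~3 if $j<r$ and by line~4 if $j>r$. These two lines never decrease an entry, so
$d[r]\ge\ell$ at the end.
\end{proof}

\begin{theorem}\label{thm:main}
There is an algorithm for \MAW{} that uses $\cO(m+n)$ time and $\cO(m+n)$ space.
\end{theorem}

\begin{proof}
Build the arrays of Fact~\ref{fact:sa}, and run $\Match(x,\varepsilon)$ and
$\Match(y,\varepsilon)$. For each $a\in\Sigma$ in turn, run $\Match(x,a)$ and $\Match(y,a)$.
By Lemma~\ref{lem:match} and~\eqref{eq:k}, each of the $N$ terms of~\eqref{eq:lw} for this
letter is then available in constant time. The total time is $\cO(\sigma N)=\cO(m+n)$, and
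only a constant number of arrays of length $N$ are kept at once.
\end{proof}

\begin{example}
Take $x=\texttt{abaab}$ and $y=\texttt{aabbbaa}$, as in~\cite{CCFMP18}, with
$\$<\#<\texttt{a}<\texttt{b}$. For the letter $\texttt{a}$, the table shows the four ranks at
which $k_x$ or $k_y$ is finite, together with rank~$4$.
\begin{center}
\begin{tabular}{rl|c|ccc|ccc}
$r$ & $t_r$ & $\LCP[r]$ & $\mu_x(\texttt{a}t_r)$ & $\mu_x(t_r)$ & $k_x$
    & $\mu_y(\texttt{a}t_r)$ & $\mu_y(t_r)$ & $k_y$\\ \hline
3  & \texttt{aa\$}          & 1 & 2 & 2 & 3        & 2 & 2 & 3\\
4  & \texttt{aab\#}\dots    & 2 & 2 & 3 & $\infty$ & 2 & 3 & $\infty$\\
7  & \texttt{abaab\#}\dots  & 2 & 3 & 5 & 4        & 3 & 2 & $\infty$\\
10 & \texttt{baa\$}         & 1 & 4 & 3 & $\infty$ & 2 & 3 & 3\\
12 & \texttt{bbaa\$}        & 1 & 2 & 1 & $\infty$ & 3 & 4 & 4
\end{tabular}
\end{center}
Rank~$3$ holds the common word \texttt{aaa}, and the $\LCP$ test stops it from being found
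again at rank~$4$. Ranks $7$, $10$ and $12$ contribute \texttt{aaba}, \texttt{aba} and
\texttt{abba}. The letter \texttt{b} likewise contributes \texttt{baab}, \texttt{bb} and
\texttt{bbbb}. Hence $\LW(x,y)=\frac4{16}+\frac19+\frac14=\frac{11}{18}$.
\end{example}

\section{Circular sequence comparison}\label{sec:circ}

Let $x$ and $y$ be non-empty. Following~\cite{CCFMP18}, a word \emph{occurs in the circular
word} $\tilde x$ if it occurs in some power of $x$. The set $\M_{\tilde x}$ and the distance
$\LW(\tilde x,\tilde y)$ are then defined as before. The next result and its reduction to the
linear case are also due to~\cite{CCFMP18}; we include the argument for completeness.

\begin{corollary}
The distance $\LW(\tilde x,\tilde y)$ can be computed in time and space $\cO(m+n)$.
\end{corollary}

\begin{proof}
A word of length at most $m$ occurs in $\tilde x$ if and only if it occurs in $xx$. So
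$\M_{\tilde x}$ and $\M_{xx}$ contain the same words of length at most $m$.

Moreover, $\M_{\tilde x}$ contains no longer word. Suppose that $au$ and $ub$ occur in
$\tilde x$, where $a,b\in\Sigma$ and $|u|\ge m-1$. Then $aub'$ occurs in $\tilde x$ for some
letter $b'$. The suffixes of length $m$ of $ub$ and $ub'$ are rotations of $x$ that agree on
their first $m-1$ letters. Counting letters gives $b=b'$, so $aub$ occurs in $\tilde x$.

The same holds for $y$. It therefore suffices to run the algorithm of
Theorem~\ref{thm:main} on $xx$ and $yy$, replacing by $\infty$ the values of $k_{xx}$ above
$m$ and the values of $k_{yy}$ above $n$.
\end{proof}

\section{Final remarks}

Once the suffixes are sorted, the distance is obtained from $2\sigma+2$ calls of one scanning
routine. The weight $1/k^2$ plays no role in the proof and can be replaced by any function of
the length that is computable in constant time. Taking $y=\varepsilon$ in
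Lemma~\ref{lem:address} also gives $|\M_x|\le\sigma(m+2)$, which recovers the known
$\cO(\sigma m)$ bound~\cite{CMR98,MRS02}. As in~\cite{CCFMP18}, the running time has a factor
$\sigma$ if the alphabet is not fixed. For large alphabets, the more elaborate algorithms
of~\cite{CCP18,OMNIB23} have better bounds.

\end{document}
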